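\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the precise tail asymptotics\\ of random Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iksanov and Wachtel found the precise asymptotics of the right tail and of the density of $\sum_{k\geq 1}k^{-\alpha}\eta_k$, where $\alpha\in(1/2,1]$ and the $\eta_k$ are independent, identically distributed, centered, square integrable and bounded from above. We give a short proof that covers all their cases at once. A single expansion of the cumulant generating function, obtained from the midpoint rule and dominated convergence, supplies the tilting parameter, the exponential factor and the central limit theorem. We also correct a constant factor in two of their formulas.
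\end{abstract}

\section{Introduction and main results}

Consider a centered random variable $\eta$ with $\me[\eta^2]<\infty$, a sequence $(\eta_k)_{k\geq1}$ of its independent copies, and the almost surely (a.s.) convergent series
$$
S(\alpha):=\sum_{k\geq 1}k^{-\alpha}\eta_k,\qquad \alpha\in(1/2,1].
$$
We assume throughout that, for some $b>0$, $\lambda>0$ and $r\geq 0$,
\begin{equation}\label{eq:assump}
\eta\leq b\ \text{ a.s.}\qquad\text{and}\qquad F(y):=\mmp\{b-\eta\leq y\}~\sim~\lambda y^r,\quad y\to0+.
\end{equation}
The case $r=0$ is that of an atom of mass $\lambda$ at $b$. Iksanov and Wachtel \cite{IW} determined the asymptotics of $\mmp\{S(\alpha)>x\}$ as $x\to\infty$ under these assumptions. The aim of this note is to prove their result in a simpler way.

Let $\psi(s):=\log\me[\eee^{s\eta}]$ for $s\geq0$. Denote Euler's constant by $\gamma_1$ and put $\sigma_1^2:=b$ and
$$
q:=b\gamma_1+\int_0^1\frac{\psi'(s)}{s}\,\dd s+\int_1^\infty\frac{\psi'(s)-b}{s}\,\dd s.
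$$
For $\alpha<1$, put
$$
\gamma_\alpha:=\lim_{n\to\infty}\Big(\sum_{k=1}^nk^{-\alpha}-\frac{n^{1-\alpha}}{1-\alpha}\Big),\qquad
\sigma_\alpha^2:=\frac{1-\alpha}{\alpha^3}\int_0^\infty s^{-1-1/\alpha}\psi(s)\,\dd s,\qquad
r_\alpha:=\frac{\alpha\sigma_\alpha^2}{1-\alpha}.
$$
These are the constants of \cite{IW}; the integrals converge, see Section \ref{sec:aux}. For large $x$, define
\begin{equation}\label{eq:t}
t(x):=\begin{cases}\eee^{(x-q)/b},&\alpha=1,\\ \big((x-b\gamma_\alpha)/r_\alpha\big)^{\alpha/(1-\alpha)},&\alpha\in(1/2,1).\end{cases}
\end{equation}

\begin{thm}\label{thm:tail}
Suppose that $\me[\eta]=0$, $\me[\eta^2]<\infty$ and \eqref{eq:assump} holds. Then, with $t=t(x)$, as $x\to\infty$,
\begin{equation}\label{eq:main}
\mmp\{S(\alpha)>x\}~\sim~\Big(\frac{(2\pi)^{r\alpha-1}}{\lambda\Gamma(r+1)\sigma_\alpha^2}\Big)^{1/2}\,t^{(r\alpha-1)/(2\alpha)}\exp\big(-\alpha\sigma_\alpha^2t^{1/\alpha}\big).
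\end{equation}
Written in terms of $x$, this says that
$$
\mmp\{S(1)>x\}~\sim~\Big(\frac{(2\pi)^{r-1}}{\lambda\Gamma(r+1)b}\Big)^{1/2}\exp\Big(\frac{r-1}{2b}(x-q)-b\eee^{(x-q)/b}\Big)
$$
and that, for $\alpha\in(1/2,1)$,
\begin{multline*}
\mmp\{S(\alpha)>x\}~\sim~\Big(\frac{(2\pi)^{r\alpha-1}}{\lambda\Gamma(r+1)}\Big)^{1/2}
\Big(\frac{((1-\alpha)x/\alpha)^{r\alpha-1}}{(\sigma_\alpha^2)^{(r-1)\alpha}}\Big)^{1/(2(1-\alpha))}\\
\times\exp\Big(-\Big(\frac{(1-\alpha)(x-b\gamma_\alpha)}{(\alpha\sigma_\alpha^2)^\alpha}\Big)^{1/(1-\alpha)}\Big).
\end{multline*}
\end{thm}

\begin{rem}\label{rem:corr}
For $r=0$ this is Theorem 1.1 of \cite{IW}. For $r>0$ it is Theorem 1.2 of \cite{IW}, with one correction. When $\alpha<1$, the formula printed there has the additional factor
\begin{equation}\label{eq:extra}
\exp\big((r/2)(r_\alpha^{\alpha/(1-\alpha)}-1)\big).
\end{equation}
A scaling argument, independent of our proof, shows that the printed formula cannot hold in general. Replace $\eta$ and $x$ by $a\eta$ and $ax$, where $a>0$. Then $b$, $\lambda$, $\sigma_\alpha^2$ and $t$ become $ab$, $a^{-r}\lambda$, $a^{1/\alpha}\sigma_\alpha^2$ and $t/a$. Both sides of \eqref{eq:main} stay the same, whereas \eqref{eq:extra} changes. The slip is confined to the display in the proof of Theorem 1.2 in \cite{IW}, whose constant term should be $-r/(2(1-\alpha)r_\alpha)$. With this value the argument of \cite{IW} also gives \eqref{eq:main}.
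\end{rem}

The density of $S(\alpha)$ had been studied earlier for $\mmp\{\eta=\pm1\}=1/2$. Rice \cite{Rice} obtained its asymptotics for $\alpha=1$, and Yaskov obtained its logarithmic asymptotics; see the account in \cite{IW}. The next result comprises Theorems 1.4 and 1.5 of \cite{IW}, with the factor \eqref{eq:extra} again removed from the latter.

\begin{thm}\label{thm:dens}
Under the assumptions of Theorem \ref{thm:tail}, $S(\alpha)$ has an infinitely differentiable density $g_\alpha$, and
$$
g_\alpha(x)~\sim~t(x)\,\mmp\{S(\alpha)>x\},\quad x\to\infty.
$$
\end{thm}

\section{The results in a wider context}

Combining an exponential change of measure with a local limit theorem is a classical way to obtain precise tail asymptotics; see \cite{CS} for a general treatment. For $\alpha>1$ the variable $S(\alpha)$ is bounded from above, and its right tail is a small deviation probability for $\sum_{k\geq1}k^{-\alpha}(b-\eta_k)$. Such probabilities were studied by this method in \cite{DR,Lifshits}, and the Euler--Maclaurin formula was used in \cite{DLL} to make the answers explicit. A scheme close to that of \cite{IW} has recently been applied to sums of independent indicators \cite{IK}. To our knowledge, \cite{IW} contains the only earlier proof for $\alpha\in(1/2,1]$ and general $\eta$.

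The proof below needs less than a pure power law in \eqref{eq:assump}. Until the final substitution, it uses only that $\eta$ is nondegenerate and that $\ell(s):=\me[\eee^{-s(b-\eta)}]$ satisfies
\begin{equation}\label{eq:rv}
\lim_{s\to\infty}\ell(sy)/\ell(s)=y^{-r},\quad y>0.
\end{equation}
If $F$ is regularly varying at $0$ of index $r\geq0$, then $\ell(s)\sim\Gamma(r+1)F(1/s)$ as $s\to\infty$ by Karamata's theorem \cite[Theorem 1.7.1$'$]{BGT}, so that \eqref{eq:rv} holds. Hence \eqref{eq:main} and Theorem \ref{thm:dens} extend to all such $F$, with $\lambda$ replaced by $t^rF(1/t)$.

\section{Description of the approach}

From now on $S:=S(\alpha)$. For $t>0$, put
$$
K(t):=\log\me[\eee^{tS}],\qquad \dd\mmp^{(t)}:=\eee^{tS-K(t)}\dd\mmp,
$$
and write $\me^{(t)}$ for the expectation under $\mmp^{(t)}$. The leading part of $K$ will turn out to be
$$
H(t):=\begin{cases}bt\log t+(q-b)t,&\alpha=1,\\ \alpha r_\alpha t^{1/\alpha}+b\gamma_\alpha t,&\alpha\in(1/2,1).\end{cases}
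$$
Differentiation shows that, in both cases,
\begin{equation}\label{eq:H}
H'(t(x))=x,\qquad H''(t)=\sigma_\alpha^2t^{1/\alpha-2},\qquad H(t)-tH'(t)=-\alpha\sigma_\alpha^2t^{1/\alpha}.
\end{equation}
The proof has three steps.

\smallskip
\noindent{\sc Step 1}. Expand $K(t)$ up to $o(1)$ (Proposition \ref{prop:K}).

\noindent{\sc Step 2}. Read off from this expansion a central limit theorem for $S-H'(t)$ under $\mmp^{(t)}$, and turn it into convergence of densities by one bound on characteristic functions (Proposition \ref{prop:llt}).

\noindent{\sc Step 3}. Take $t=t(x)$ and undo the change of measure.

\smallskip
The change of measure, the use of real exponential moments in the central limit theorem, and the idea of bounding the characteristic function by its factors with large $k$ are taken from \cite{IW}. Replacing the exact tilted mean by an explicit approximation is an idea of B\'aez-Duarte \cite{BD}, who applied it to partitions.

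Two observations make the proof short. First, the expansion of $K$ already contains the central limit theorem, with the explicit centering $H'(t)$. So nothing needs to be known about the derivatives of $K$. The proof in \cite{IW} expands $K'$ up to $o(1/t)$, inverts that expansion, expands $K-tK'$, and estimates $K''$ and a series of third derivatives. Second, once the linear part of $\psi$ is removed, the errors of the midpoint rule for the series defining $K(t)$ are summable uniformly in $t$. Dominated convergence thus replaces the Euler--Maclaurin remainder estimates, and treats $r=0$ and $r>0$ together.

Besides textbook facts such as Stirling's formula and Fourier inversion, we use only the continuity theorem for moment generating functions \cite{Curtiss}: if $\me[\eee^{uX_n}]$ and $\me[\eee^{uX}]$ are finite and $\me[\eee^{uX_n}]\to\me[\eee^{uX}]$ for all $u\in(-1,1)$, then $X_n\to X$ in distribution.

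\section{Preparation for the proofs}

\subsection{A version of the midpoint rule}

For a function $h$ on $(0,\infty)$, put
$$
D_n(h):=\sum_{k=1}^nh(k)-\int_0^{n+1/2}h(y)\,\dd y,\qquad D(h):=\lim_{n\to\infty}D_n(h).
$$

\begin{lemma}\label{lem:mid}
Let $h_t\in C^2(0,\infty)$ satisfy $|h_t(y)|\leq C|\log y|$ and $|h_t''(y)|\leq Cy^{-2}$ for a constant $C$ and all $t,y>0$. Suppose that $\lim_{t\to\infty}h_t(y)=\beta\log y$ for each $y>0$. Then $D(h_t)$ exists and $\lim_{t\to\infty}D(h_t)=(\beta/2)\log(2\pi)$.
\end{lemma}
\begin{proof}
Write
$$
D_n(h_t)=-\int_0^{1/2}h_t(y)\,\dd y+\sum_{k=1}^n\int_{-1/2}^{1/2}\big(h_t(k)-h_t(k+v)\big)\dd v.
$$
In the Taylor expansion of $h_t(k+v)$ at $v=0$ the linear term integrates to zero, so the $k$th summand is at most $C(k-1/2)^{-2}$ in absolute value. Thus the series converges uniformly in $t$. By dominated convergence, each integral tends, as $t\to\infty$, to the same integral for the function $\beta\log$. Hence $D(h_t)\to\beta D(\log)$. By Stirling's formula,
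$$
D_n(\log)=\log n!-(n+1/2)\log(n+1/2)+n+1/2~\to~\tfrac12\log(2\pi).\qedhere
$$
\end{proof}

\subsection{Auxiliary results}\label{sec:aux}

Recall that $\ell(s)=\me[\eee^{-s(b-\eta)}]$, and put $L(s):=\log\ell(s)=\psi(s)-bs$.

\begin{lemma}\label{lem:L}
{\rm(a)} $\ell(s)\sim\lambda\Gamma(r+1)s^{-r}$ as $s\to\infty$. In particular, \eqref{eq:rv} holds.

\noindent{\rm(b)} The functions $sL'(s)$ and $s^2L''(s)$ are bounded on $(0,\infty)$.
\end{lemma}
\begin{proof}
(a) We have $s^r\ell(s)=\int_0^\infty\eee^{-y}s^rF(y/s)\,\dd y$. Since $y^{-r}F(y)$ is bounded on $(0,\infty)$, dominated convergence applies.

(b) Let $\xi:=b-\eta\geq0$. Using $0\leq L''\leq\ell''/\ell$ and $z+z^2\leq8\eee^{z/2}$ for $z\geq0$, we get
$$
s|L'(s)|+s^2|L''(s)|\leq\frac{\me[(s\xi+(s\xi)^2)\eee^{-s\xi}]}{\ell(s)}\leq\frac{8\ell(s/2)}{\ell(s)}.
$$
The right-hand side is continuous on $[0,\infty)$ and has a finite limit at infinity by \eqref{eq:rv}.
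\end{proof}

The assumptions imply that $\eta$ is nondegenerate, that $0<\psi(s)\leq bs$ for $s>0$, and that $\psi\in C^2[0,\infty)$ with $\psi(0)=\psi'(0)=0$. Thus $\psi(s)=O(s^2)$ and $\psi'(s)=O(s)$ as $s\to0+$. Together with $\psi'(s)-b=L'(s)=O(1/s)$, this shows that $q\in\mr$ and $\sigma_\alpha^2\in(0,\infty)$. Also, for $t\geq0$ and $w\in\mr$,
\begin{equation}\label{eq:prod}
\me[\eee^{(t+\ii w)S}]=\prod_{k\geq1}\me[\eee^{(t+\ii w)k^{-\alpha}\eta}],\qquad K(t)=\sum_{k\geq1}\psi(tk^{-\alpha})<\infty.
\end{equation}
Indeed, the variables $\exp((t+\ii w)\sum_{k\leq n}k^{-\alpha}\eta_k)$ converge a.s., and they are bounded in $L^2$ because $\sum_{k\geq1}\psi(2tk^{-\alpha})<\infty$.

\begin{lemma}\label{lem:cf}
There are $c>0$ and $M\geq1$ such that $|\me[\eee^{(s+\ii v)\eta}]|\leq\eee^{\psi(s)-cv^2}$ whenever $0\leq s\leq1$ and $|v|\leq1/M$.
\end{lemma}
\begin{proof}
Choose $M\geq1$ so that $A:=\{|\eta_1|\leq M,\ |\eta_2|\leq M,\ \eta_1\neq\eta_2\}$ has positive probability. Since $\psi(s)\leq b$, and $1-\cos z\geq z^2/3$ for $|z|\leq2$,
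\begin{align*}
1-\eee^{-2\psi(s)}\big|\me[\eee^{(s+\ii v)\eta}]\big|^2&=\eee^{-2\psi(s)}\me\big[\eee^{s(\eta_1+\eta_2)}\big(1-\cos(v(\eta_1-\eta_2))\big)\big]\\
&\geq\tfrac13\eee^{-2b-2M}\me[(\eta_1-\eta_2)^2;A]\,v^2=:2cv^2.
\end{align*}
It remains to use $1-2cv^2\leq\eee^{-2cv^2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:tail}}

Steps 1 and 2 are the content of the following two propositions.

\begin{assertion}\label{prop:K}
As $t\to\infty$,
$$
K(t)=H(t)-\tfrac12L(t)+\tfrac12r\alpha\log(2\pi)+o(1).
$$
\end{assertion}

\begin{assertion}\label{prop:llt}
For $t\geq1$, let $a_t:=t^{1-1/(2\alpha)}$ and $Z_t:=a_t(S-H'(t))$. Under $\mmp^{(t)}$ the variable $Z_t$ has an infinitely differentiable density $p_t$, and
$$
\lim_{t\to\infty}\sup_{z\in\mr}\big|p_t(z)-(2\pi\sigma_\alpha^2)^{-1/2}\eee^{-z^2/(2\sigma_\alpha^2)}\big|=0.
$$
\end{assertion}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
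Since $\dd\mmp=\eee^{K(t)-tS}\dd\mmp^{(t)}$, Proposition \ref{prop:llt} shows that $S$ has, under $\mmp$, the density
\begin{equation}\label{eq:g}
g_\alpha(y)=\eee^{K(t)-ty}\,a_t\,p_t\big(a_t(y-H'(t))\big),\quad y\in\mr.
\end{equation}
Being continuous, this density is the same for all $t\geq1$. Take $t=t(x)$, so that $H'(t)=x$ and $t\to\infty$ as $x\to\infty$. The substitution $y=x+v/t$ and Proposition \ref{prop:llt} give
\begin{equation}\label{eq:tail}
\mmp\{S>x\}=\frac{\eee^{K(t)-tx}}{t^{1/(2\alpha)}}\int_0^\infty\eee^{-v}p_t\big(vt^{-1/(2\alpha)}\big)\dd v~\sim~\frac{\eee^{K(t)-tx}}{t^{1/(2\alpha)}(2\pi\sigma_\alpha^2)^{1/2}}.
\end{equation}
By Proposition \ref{prop:K} and \eqref{eq:H},
$$
\eee^{K(t)-tx}~\sim~(2\pi)^{r\alpha/2}\,\ell(t)^{-1/2}\exp\big(-\alpha\sigma_\alpha^2t^{1/\alpha}\big).
$$
Now \eqref{eq:main} follows from Lemma \ref{lem:L}(a). Inserting \eqref{eq:t} gives the two explicit formulas.
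\end{proof}

\subsection{Proof of Proposition \ref{prop:K}}

Put $h_t(y):=L(ty^{-\alpha})-L(t)$. By \eqref{eq:rv}, $h_t(y)\to r\alpha\log y$ as $t\to\infty$. With $s=ty^{-\alpha}$,
$$
yh_t'(y)=-\alpha sL'(s),\qquad y^2h_t''(y)=\alpha(\alpha+1)sL'(s)+\alpha^2s^2L''(s).
$$
Both expressions are bounded by Lemma \ref{lem:L}(b), and $h_t(1)=0$. Hence Lemma \ref{lem:mid} applies, and $D(h_t)\to\frac12r\alpha\log(2\pi)$. By the definition of $D_n$,
$$
\sum_{k=1}^n\psi(tk^{-\alpha})=H_n(t)-\tfrac12L(t)+D_n(h_t),
$$
where
$$
H_n(t):=bt\sum_{k=1}^nk^{-\alpha}+\int_0^{n+1/2}L(ty^{-\alpha})\,\dd y.
$$
So it is enough to check that $H_n(t)\to H(t)$ as $n\to\infty$, for each fixed $t>0$.

If $\alpha<1$, then
$$
H_n(t)=bt\Big(\sum_{k=1}^nk^{-\alpha}-\frac{(n+1/2)^{1-\alpha}}{1-\alpha}\Big)+\int_0^{n+1/2}\psi(ty^{-\alpha})\,\dd y.
$$
The first term tends to $b\gamma_\alpha t$. The substitution $s=ty^{-\alpha}$ shows that the second tends to $\alpha^{-1}t^{1/\alpha}\int_0^\infty s^{-1-1/\alpha}\psi(s)\,\dd s=\alpha r_\alpha t^{1/\alpha}$.

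If $\alpha=1$, put $\varepsilon:=t/(n+1/2)$. The same substitution and an integration by parts give
$$
\frac1t\int_0^{n+1/2}L(t/y)\,\dd y=\frac{L(\varepsilon)}{\varepsilon}+\int_\varepsilon^\infty\frac{\psi'(s)-b}{s}\,\dd s=-b+b\log\varepsilon+q-b\gamma_1+o(1).
$$
Adding $b\sum_{k=1}^nk^{-1}=b\log(t/\varepsilon)+b\gamma_1+o(1)$, we obtain $H_n(t)/t\to b\log t+q-b$. \qed

\subsection{Proof of Proposition \ref{prop:llt}}

Let $\varphi_t(u):=\me^{(t)}[\eee^{\ii uZ_t}]$. Note that $a_t\leq t$ and $a_t=o(t)$.

\smallskip
\noindent{\sc Convergence of $\varphi_t$}. Fix $u\in(-1,1)$ and put $\tau:=t+ua_t>0$. Then $\tau\sim t$, so $L(\tau)-L(t)\to0$ by Lemma \ref{lem:L}(b). By Proposition \ref{prop:K}, Taylor's formula and \eqref{eq:H}, for some $t^*$ between $t$ and $\tau$,
\begin{align*}
\log\me^{(t)}[\eee^{uZ_t}]&=K(\tau)-K(t)-(\tau-t)H'(t)\\
&=H(\tau)-H(t)-(\tau-t)H'(t)+o(1)\\
&=\tfrac12u^2a_t^2H''(t^*)+o(1)~\to~\tfrac12\sigma_\alpha^2u^2,\quad t\to\infty.
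\end{align*}
By the continuity theorem, the $\mmp^{(t)}$-distribution of $Z_t$ converges to the centered normal distribution with variance $\sigma_\alpha^2$. Thus $\varphi_t(u)\to\eee^{-\sigma_\alpha^2u^2/2}$ for every $u\in\mr$.

\smallskip
\noindent{\sc Domination of $\varphi_t$}. By \eqref{eq:prod},
$$
|\varphi_t(u)|=\prod_{k\geq1}\big|\me[\eee^{(t+\ii ua_t)k^{-\alpha}\eta}]\big|\,\eee^{-\psi(tk^{-\alpha})},
$$
and no factor exceeds $1$. Let $t\geq1$, $|u|\geq1$ and $m:=\lceil(Mt|u|)^{1/\alpha}\rceil$. Lemma \ref{lem:cf} applies to all the factors with $k\geq m$, because $tk^{-\alpha}\leq1$ and $|u|a_tk^{-\alpha}\leq1/M$ for such $k$. Since $\sum_{k\geq m}k^{-2\alpha}\geq m^{1-2\alpha}\geq\frac12(Mt|u|)^{1/\alpha-2}$, we obtain
\begin{equation}\label{eq:dom}
|\varphi_t(u)|\leq\exp\Big(-cu^2a_t^2\sum_{k\geq m}k^{-2\alpha}\Big)\leq\exp\big(-\tfrac12cM^{1/\alpha-2}|u|^{1/\alpha}\big).
\end{equation}
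The right-hand side does not depend on $t$.

\smallskip
By \eqref{eq:dom} and Fourier inversion, $Z_t$ has an infinitely differentiable density $p_t$, and the supremum in the proposition is at most $(2\pi)^{-1}\int_\mr|\varphi_t(u)-\eee^{-\sigma_\alpha^2u^2/2}|\,\dd u$. This tends to $0$ by dominated convergence. \qed

\section{Proof of Theorem \ref{thm:dens}}

By \eqref{eq:g}, $g_\alpha$ is infinitely differentiable. Put $y=x$ and $t=t(x)$ in \eqref{eq:g}. Proposition \ref{prop:llt} and \eqref{eq:tail} then give
$$
g_\alpha(x)=t^{1-1/(2\alpha)}\eee^{K(t)-tx}p_t(0)~\sim~t\,\mmp\{S>x\},\quad x\to\infty.
$$
This completes the proof. \qed

\end{document}
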